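\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{A First-Order Proof of the Curvature Estimates\\
in Asymptotically Flat Spin Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}
\newcommand{\Proof}{\noindent{\em Proof: }}
\newcommand{\QED}{\hfill\rule{2mm}{2.25mm}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Grad}{grad}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the inequality of Finster and Kath, which controls the
Riemann tensor of an asymptotically flat spin manifold by the total mass, away
from a set of small volume. The Bochner formula for the derivative of the Witten
spinor, on which the earlier proofs rest, is replaced by two applications of the
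product rule.
\end{abstract}

\section{Introduction}
Let $(M^n,g)$ be an asymptotically flat spin manifold of non-negative scalar
curvature. By the positive mass theorem~\cite{SY,W,Br}, its mass $m$ is
non-negative and vanishes only for Euclidean space. Bray and Finster~\cite{BF}
for $n=3$, and Finster and Kath~\cite{FK} for all $n\geq3$, made the last
statement quantitative by bounding a weighted $L^2$-norm of the Riemann tensor
in terms of $m$. Their method was extended in~\cite{FKr}, refined in~\cite{F}
and surveyed in~\cite{FN}. (For the different question of stability in the
Gromov--Hausdorff sense, see~\cite{DS,WZ}.) Here we give a simpler proof of the
theorem of~\cite{FK}.

The works~\cite{BF,FK,FKr,F,FN} all pass through an estimate for the full second
derivative $\nabla^2\psi$ of a Witten spinor. To obtain it, one computes the
Laplacian of $|\nabla\psi|^2$, commutes third derivatives, differentiates the
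Weitzenb\"ock formula, and uses the decay of $\nabla^2\psi$ to discard boundary
terms. None of these steps is needed if one estimates only the antisymmetric
part $T=R^S\psi$ of $\nabla^2\psi$, where $R^S$ is the spinor curvature. The
point is that $T$ can be read in two ways. Since it is the exterior derivative
of $\nabla\psi$, one integration by parts bounds $T$ in terms of $\nabla\psi$
and $\nabla T$. Since it is also the product of $R^S$ and $\psi$, its derivative
$\nabla T$ involves only $\psi$ and $\nabla\psi$. The one obstacle is the weight
function $\eta$: integrating by parts produces $\nabla\eta$, whereas the theorem
allows only $\Delta\eta$. We overcome it by keeping the product $\eta T$
together. The outcome is Lemma~\ref{lem:ibp}, which is the new step. It assumes
no equation for $\psi$.

The other ingredients are adapted from earlier work, and we prove them in the
form needed. The maximum principle and the Sobolev inequality are used as
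in~\cite{BF}, and the family of Witten spinors is that of~\cite{FK}. The idea of
working with the smallest singular value of this family, together with
Lemma~\ref{lem:point}, is due to Finster~\cite[Section~3]{F}. We estimate this
singular value in the way that~\cite[Section~1.3]{FN} treats the norm of a
single spinor. Interpolation by partial integration is of course classical
(see e.g.~\cite[Section~12]{H}), and the identity~(\ref{eq:weight}) is a form of
the localization formula for Schr\"odinger operators~\cite[Section~3.1]{CFKS}.

Let us fix the setting, which is that of~\cite{FK}. Manifolds are connected,
complete and without boundary.
\begin{Def}\label{def:af}
We call $(M^n,g)$, $n\geq3$, {\em asymptotically flat} if its scalar curvature
$\tau$ is integrable and the complement of some compact set is diffeomorphic to
the exterior of a ball in $\R^n$, with
\[ g_{ij}-\delta_{ij}=O(r^{2-n})\,,\qquad \partial_l g_{ij}=O(r^{1-n})\,,\qquad
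\partial_l\partial_p g_{ij}=O(r^{-n}) \]
in the resulting coordinates, where $r=|x|$.
\end{Def}
In particular, the Riemann tensor $R$ is $O(r^{-n})$ and therefore square
integrable. The total mass and the isoperimetric constant are
\[ m=\frac14\lim_{\rho\to\infty}\int_{r=\rho}\sum_{i,j=1}^n
(\partial_jg_{ij}-\partial_ig_{jj})\,\frac{x^i}{r}\,d\Omega\,,\qquad
k=\inf_U\frac{\mathrm{area}(\partial U)}{\mu(U)^{\frac{n-1}{n}}}\,. \]
Here $d\Omega$ is the Euclidean area element, $\mu$ is the Riemannian measure,
and $U$ runs over the bounded smooth regions of $M$. Another normalization of
$m$ would only rescale the constants below. We write $\Delta=-\Div\Grad$ and
denote the norm of $L^p(M)$ by $\|\cdot\|_p$.

\begin{Thm}[Finster--Kath]\label{thm:main}
For every $n\geq3$ there are constants $c_1,c_2,c_3>0$ with the following
property. Each asymptotically flat spin manifold $(M^n,g)$ with $\tau\geq0$
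contains a set $D$ of measure
\begin{equation}\label{eq:vol}
\mu(D)\;\leq\;\Big(\frac{c_3\,m}{k^2}\Big)^{\frac{n}{n-2}}
\end{equation}
such that
\begin{equation}\label{eq:main}
\int_{M\setminus D}\eta\,|R|^2\,d\mu\;\leq\;
c_1\,m\,\sup_M\big(|\eta R|+|\Delta\eta|\big)+c_2\,\sqrt m\;\|\eta\,\nabla R\|_2
\end{equation}
whenever $\eta\in C^\infty(M)$ is positive and $\eta$, $|\nabla\eta|$ are
bounded.
\end{Thm}
The proof gives $c_2=36\sqrt{2nN}$, $c_1=288\,n+c_2$ and $c_3=144\,N$, where
$N=2^{[n/2]}$. Beyond textbook material, it uses only Witten's mass formula
(Theorem~\ref{thm:witten}), which is also the starting point of~\cite{FK}.

\section{Spinor Curvature, the Witten Spinors}
This section collects standard facts; see~\cite{LM,Br}. The spinor bundle $S$
has complex rank $N$ and carries a Hermitian product $\langle\cdot,\cdot\rangle$,
with real part $(\cdot,\cdot)$, and a metric connection $\nabla$. Greek indices
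refer to a local orthonormal frame $s_1,\dots,s_n$. The norm $|\cdot|$ of a
tensor is formed by summing squares over all values of all indices, and on
endomorphisms of $S$ we use the Hilbert--Schmidt norm. The curvature of $S$
satisfies
\begin{equation}\label{eq:curv}
R^S_{\alpha\beta}\,\psi
\;=\;\nabla^2_{\alpha\beta}\psi-\nabla^2_{\beta\alpha}\psi
\;=\;\frac12\sum_{\gamma<\delta}R_{\alpha\beta\gamma\delta}\;
s_\gamma\cdot s_\delta\cdot\psi\,.
\end{equation}
The Clifford products $s_\gamma s_\delta$ with $\gamma<\delta$ are unitary. They
are also mutually orthogonal, because a product of two or four distinct frame
vectors changes sign under a cyclic shift and so has trace zero. As Clifford
multiplication is parallel, it follows that
\begin{equation}\label{eq:norms}
|R^S|^2=\frac N8\,|R|^2\,,\qquad|\nabla R^S|^2=\frac N8\,|\nabla R|^2\,.
\end{equation}

From now on, $M$ is as in Theorem~\ref{thm:main}. Orthonormalizing the
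coordinate frame trivializes $S$ near infinity. We denote the Dirac operator by
$\mathcal D$.
\begin{Thm}[Witten~\cite{W}; see~\cite{PT} and {\cite[Section~6]{Br}}]
\label{thm:witten}
For every $\psi_0\in\C^N$ there is a smooth spinor field $\psi$ with
$\mathcal D\psi=0$ which tends to $\psi_0$ at infinity and satisfies
\[ \int_M\Big(|\nabla\psi|^2+\frac\tau4\,|\psi|^2\Big)\,d\mu
\;=\;m\,|\psi_0|^2\,. \]
\end{Thm}
For such a spinor, the formula $\mathcal D^2=\nabla^*\nabla+\tau/4$ gives
$\Div\Grad|\psi|^2=2|\nabla\psi|^2+\frac\tau2|\psi|^2\geq0$, and so
$|\psi|\leq|\psi_0|$ by the maximum principle. Letting $\psi_0$ run through an
orthonormal basis of $\C^N$, we obtain spinor fields $\psi^1,\dots,\psi^N$ with
\begin{equation}\label{eq:frame}
\|\nabla\psi^i\|_2^2\leq m\,,\qquad|\psi^i|\leq1\,,\qquad
\lim_{r\to\infty}\langle\psi^i,\psi^j\rangle=\delta^{ij}\,.
\end{equation}
The Dirac equation and the sign of $\tau$ will play no further role.

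\section{The Interpolation Argument}
We use Gauss' theorem in Gaffney's form~\cite{G}: if $Z$ is a smooth vector
field and both $|Z|$ and $\Div Z$ are integrable, then $\int_M\Div Z\,d\mu=0$.
(Take cutoff functions $\chi_\rho\nearrow1$ with $|\nabla\chi_\rho|\leq C/\rho$.
Then $|\int\chi_\rho\Div Z|\leq C\|Z\|_1/\rho\to0$.) Throughout this section,
$\eta$ is as in Theorem~\ref{thm:main} and $L=\sup_M|\Delta\eta|$.

\begin{Lemma}\label{lem:ibp}
Let $\psi$ be any smooth spinor field, and set
$T_{\alpha\beta}=R^S_{\alpha\beta}\psi$. If $L<\infty$ and $T$, $\nabla\psi$,
$\eta\nabla T$ are square integrable, then
\[ \int_M\eta\,|T|^2\,d\mu\;\leq\;
4n\,L\,\|\nabla\psi\|_2^2+2\sqrt n\;\|\nabla\psi\|_2\,\|\eta\nabla T\|_2\,. \]
\end{Lemma}
\Proof
Denote the left side by $I$. Since $\eta$ and $\nabla\eta$ are bounded, $I$ is
finite and $\nabla(\eta T)$ is square integrable. Consider the vector fields
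\[ X=\sum_{\alpha,\beta}(\eta T_{\alpha\beta},\nabla_\beta\psi)\,s_\alpha\,,
\qquad Y=\eta\,|T|^2\,\Grad\eta\,. \]
By the antisymmetry of $T$ and~(\ref{eq:curv}), we have
$\sum_{\alpha,\beta}(T_{\alpha\beta},\nabla^2_{\alpha\beta}\psi)=\frac12|T|^2$.
The product rule thus gives
\begin{align*}
\Div X&=\tfrac12\,\eta\,|T|^2+\sum_{\alpha,\beta}
\big((\nabla_\alpha(\eta T))_{\alpha\beta},\nabla_\beta\psi\big)\,,\\
\Div Y&=|\nabla\eta|^2\,|T|^2+2\eta\,(\nabla_{\Grad\eta}T,T)
-\eta\,(\Delta\eta)\,|T|^2\\
&=|\nabla(\eta T)|^2-|\eta\nabla T|^2-\eta\,(\Delta\eta)\,|T|^2\,.
\end{align*}
The sum in the first line has modulus at most
$\sqrt n\,|\nabla(\eta T)|\,|\nabla\psi|$. Our assumptions make $|X|$, $|Y|$ and
both divergences integrable. Integrating, we find
\begin{align}
I&\;\leq\;2\sqrt n\;\|\nabla\psi\|_2\,\|\nabla(\eta T)\|_2\,,\label{eq:first}\\
\|\nabla(\eta T)\|_2^2&\;=\;\|\eta\nabla T\|_2^2
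+\int_M\eta\,(\Delta\eta)\,|T|^2\,d\mu\;\leq\;\|\eta\nabla T\|_2^2+L\,I\,.
\label{eq:weight}
\end{align}
Squaring~(\ref{eq:first}) and inserting~(\ref{eq:weight}) yields
$I^2\leq aI+b^2$, where $a=4nL\|\nabla\psi\|_2^2$ and
$b=2\sqrt n\,\|\nabla\psi\|_2\|\eta\nabla T\|_2$. Hence $I\leq a+b$.
\QED

\begin{Corollary}\label{cor:one}
Each of the spinors $\psi=\psi^i$ satisfies
\[ \int_M\eta\,|R^S\psi|^2\,d\mu\;\leq\;4n\,m\,L+\sqrt{\frac{nN}{2}}\,
\Big(m\,\sup_M|\eta R|+\sqrt m\;\|\eta\nabla R\|_2\Big)\,. \]
\end{Corollary}
\Proof
If $m=0$, then $\psi$ is parallel and $R^S\psi=0$. Otherwise we may assume that
the right side is finite. The field $T=R^S\psi$ is square integrable, because
$R$ is and $|\psi|\leq1$. Its derivative is
$\nabla T=(\nabla R^S)\psi+R^S\nabla\psi$, so that~(\ref{eq:norms})
and~(\ref{eq:frame}) give
\[ \|\eta\nabla T\|_2\;\leq\;\sqrt{\frac N8}\,
\Big(\|\eta\nabla R\|_2+\sqrt m\,\sup_M|\eta R|\Big)\,. \]
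We insert this and $\|\nabla\psi\|_2\leq\sqrt m$ into Lemma~\ref{lem:ibp}.
\QED

\section{An A-Priori Estimate for the Smallest Singular Value}
To recover $R^S$ from the fields $R^S\psi^i$, we need the $\psi^i$ to be
uniformly linearly independent. This is measured by the function
\[ \sigma(x)=\min_{|v|=1}|\Psi_xv|\,,\qquad\text{where}\quad
\Psi_x:\C^N\to S_x\,,\quad v\mapsto\sum_{i=1}^Nv_i\,\psi^i(x)\,. \]

\begin{Lemma}\label{lem:vol}
The set $D=\{\sigma\leq\frac13\}$ satisfies~(\ref{eq:vol}) with $c_3=144\,N$.
\end{Lemma}
\Proof
Put $w=(\sum_i|\nabla\psi^i|^2)^{1/2}$. If $|v|=1$, then
$|\nabla(\Psi v)|\leq w$, so $|\Psi v|$ changes by at most $\int_\gamma w\,ds$
along any curve $\gamma$. The same is then true of the minimum $\sigma$. Thus
$\sigma$ is locally Lipschitz and $|\nabla\sigma|\leq w$ almost everywhere.
Moreover, $\sigma\to1$ at infinity by~(\ref{eq:frame}). Therefore
$f=\max(2-3\sigma,0)$ is a compactly supported Lipschitz function with
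\[ f\geq1\ \text{ on }D\,,\qquad\|\nabla f\|_2^2\leq9\,\|w\|_2^2\leq9\,N\,m\,. \]

What remains is the usual derivation of the Sobolev inequality from the
isoperimetric inequality~\cite{FF}. A smooth function $u\geq0$ with compact
support can be written as $u=\int_0^\infty1_{\{u>t\}}\,dt$. Minkowski's
inequality, Sard's theorem and the co-area formula then give
\[ k\,\|u\|_{\frac n{n-1}}\;\leq\;\int_0^\infty k\,\mu(\{u>t\})^{\frac{n-1}n}\,dt
\;\leq\;\int_0^\infty\mathrm{area}(\{u=t\})\,dt\;=\;\|\nabla u\|_1\,. \]
By mollification, the resulting inequality extends to Lipschitz functions. We
choose $u=f^p$ with $p=\frac{2(n-1)}{n-2}\leq4$ and set $q=\frac{2n}{n-2}$.
Since $\frac{pn}{n-1}=2(p-1)=q$, the Schwarz inequality yields
$k\,\|f\|_q^p\leq p\,\|f\|_q^{p-1}\|\nabla f\|_2$. Consequently,
\[ k^2\,\mu(D)^{\frac{n-2}n}\;\leq\;k^2\,\|f\|_q^2\;\leq\;16\,\|\nabla f\|_2^2
\;\leq\;144\,N\,m\,. \]
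\QED

\section{Proof of the Theorem}
The last ingredient is a piece of linear algebra, taken from~\cite[Section~3]{F}.
\begin{Lemma}\label{lem:point}
At every point of $M$,
\[ \frac N8\,\sigma^2\,|R|^2\;\leq\;\sum_{i=1}^N|R^S\psi^i|^2\,. \]
\end{Lemma}
\Proof
As $\Psi_x$ acts between spaces of equal dimension, $\Psi_x\Psi_x^*$ and
$\Psi_x^*\Psi_x$ have the same eigenvalues, the smallest being $\sigma(x)^2$.
Every endomorphism $B$ of $S_x$ therefore satisfies
\[ \sum_{i=1}^N|B\psi^i(x)|^2\;=\;\Tr\big(B\,\Psi_x\Psi_x^*\,B^*\big)
\;\geq\;\sigma(x)^2\,|B|^2\,. \]
We take $B=R^S_{\alpha\beta}$, sum over $\alpha,\beta$ and use~(\ref{eq:norms}).
\QED

\noindent{\em Proof of Theorem~\ref{thm:main}: }
Let $D$ be the set of Lemma~\ref{lem:vol}. It satisfies~(\ref{eq:vol}) and does
not depend on $\eta$. Outside $D$ we have $\sigma^2>\frac19$, so
Lemma~\ref{lem:point} and Corollary~\ref{cor:one} give
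\begin{align*}
\int_{M\setminus D}\eta\,|R|^2\,d\mu
&\;\leq\;\frac{72}N\sum_{i=1}^N\int_M\eta\,|R^S\psi^i|^2\,d\mu\\
&\;\leq\;288\,n\,m\,\sup_M|\Delta\eta|+36\sqrt{2nN}\,
\Big(m\,\sup_M|\eta R|+\sqrt m\;\|\eta\nabla R\|_2\Big)\,.
\end{align*}
This implies~(\ref{eq:main}).
\QED

\begin{thebibliography}{MM}
\bibitem{SY} Schoen, R., Yau, S.-T., ``On the proof of the positive mass
conjecture in general relativity,'' {\em Commun.\ Math.\ Phys.}\ 65 (1979) 45--76
\bibitem{W} Witten, E., ``A new proof of the positive energy theorem,''
{\em Commun.\ Math.\ Phys.}\ 80 (1981) 381--402
\bibitem{Br} Bartnik, R., ``The mass of an asymptotically flat manifold,''
{\em Comm.\ Pure Appl.\ Math.}\ 39 (1986) 661--693
\bibitem{BF} Bray, H., Finster, F., ``Curvature estimates and the positive mass
theorem,'' {\em Comm.\ Anal.\ Geom.}\ 10 (2002) 291--306
\bibitem{FK} Finster, F., Kath, I., ``Curvature estimates in asymptotically flat
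manifolds of positive scalar curvature,'' {\em Comm.\ Anal.\ Geom.}\ 10 (2002)
1017--1031
\bibitem{FKr} Finster, F., Kraus, M., ``Curvature estimates in asymptotically
flat Lorentzian manifolds,'' arXiv:math/0306159
\bibitem{F} Finster, F., ``A level set analysis of the Witten spinor with
applications to curvature estimates,'' arXiv:math/0701864
\bibitem{FN} Finster, F., Nardmann, M., ``Some curvature problems in
semi-Riemannian geometry,'' arXiv:1010.2311
\bibitem{DS} Dong, C., Song, A., ``Stability of Euclidean 3-space for the
positive mass theorem,'' {\em Invent.\ Math.}\ 239 (2025)
\bibitem{WZ} Wang, G., Zhang, Y., ``Stability of the Riemannian positive mass
theorem in all dimensions,'' arXiv:2609.01540
\bibitem{H} Hamilton, R.S., ``Three-manifolds with positive Ricci curvature,''
{\em J.\ Differential Geom.}\ 17 (1982) 255--306
\bibitem{CFKS} Cycon, H.L., Froese, R.G., Kirsch, W., Simon, B.,
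``Schr\"odinger Operators,'' {\em Springer} (1987)
\bibitem{LM} Lawson, H.B., Michelsohn, M.-L., ``Spin Geometry,''
{\em Princeton Univ.\ Press} (1989)
\bibitem{PT} Parker, T., Taubes, C.H., ``On Witten's proof of the positive
energy theorem,'' {\em Commun.\ Math.\ Phys.}\ 84 (1982) 223--238
\bibitem{G} Gaffney, M.P., ``A special Stokes's theorem for complete Riemannian
manifolds,'' {\em Ann.\ of Math.}\ 60 (1954) 140--145
\bibitem{FF} Federer, H., Fleming, W.H., ``Normal and integral currents,''
{\em Ann.\ of Math.}\ 72 (1960) 458--520
\end{thebibliography}
\end{document}
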